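\documentclass[pra,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,bm}
\begin{document}

\title{Bosonic spectral function and molecule-hole exciton in the normal phase of a strongly attractive Bose-Fermi mixture, beyond the T-matrix approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the low-energy bosonic spectral function in the zero-temperature normal phase of a resonant Bose-Fermi mixture, with all self-energy and vertex corrections included. The phase is assumed to be a Fermi liquid of molecules and unpaired fermions. The result is then asymptotically exact, at any coupling, when the two Fermi surfaces are close. The unexplained undamped peak of T-matrix calculations is shown to be an exciton, made of a molecule and a fermionic hole. We obtain its frequency, weight, dispersion and width, the last being quadratic in the Fermi-surface mismatch. In the molecular limit all parameters are evaluated for unequal masses, including the prefactor of the exponentially small binding energy. In that limit the exciton survives only in a narrow window of densities around $n_{\rm F}=2n_{\rm B}$. We determine this window and the line shape across its boundary.
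\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Resonant Bose-Fermi mixtures have been studied by field-theoretical, diagrammatic and Monte Carlo methods \cite{Pow05,Fra10,Ber13}, and their evolution from a polaronic condensate to a Fermi gas of molecules has been observed \cite{Dud23}. When the fermions outnumber the bosons and the attraction is strong, the condensate is absent at zero temperature. There are then two Fermi surfaces, one of molecules and one of unpaired fermions.

Fratini and Pieri \cite{Fra13} calculated the spectral functions of this phase numerically, in a T-matrix approximation. Their principal finding was a bosonic continuum of ``mixed'' particle-hole pairs, which connect the two Fermi surfaces. Next to it they found a delta-like peak at small momenta. They left the nature of this peak open, and expected the main spectral features to persist beyond their approximation.

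Later work derived the molecular limit of the same approximation, in which atom-molecule scattering is treated at the Born level, and compared momentum distributions with Monte Carlo data \cite{Gui14}. Recent studies concern two-dimensional mixtures \cite{Pis24,Kos26} and droplets \cite{Fos26}. To our knowledge, the mixed continuum and the peak have not been calculated in a controlled way for a broad resonance, beyond the limit of noninteracting molecules.

The purpose of this paper is to give such a calculation. The small parameter is the mismatch $\kappa$ between the two Fermi momenta, which vanishes at $n_{\rm F}=2n_{\rm B}$ whatever the coupling. We find the following.
\begin{enumerate}
\item For small $\kappa$, the continuum at zero momentum has a closed form, Eq.~(\ref{cont}), and is accompanied by exactly one collective line. The share of the weight carried by the line is fixed by its position relative to the continuum edges, Eq.~(\ref{weight}). The line appears in boson addition for $n_{\rm F}>2n_{\rm B}$, and in boson removal for $n_{\rm F}<2n_{\rm B}$.
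\item The line has a nonzero width, Eq.~(\ref{width}). Its quality factor diverges as $1/|\kappa|$.
\item In the molecular limit, the spectrum is determined by the boson-fermion and atom-molecule scattering lengths. The line is resolved from the continuum only under the condition (\ref{window}). At any fixed $\kappa\neq0$ it disappears for sufficiently strong attraction, whereas the T-matrix approximation retains it.
\end{enumerate}

Several ideas used here come from earlier work. Powell, Sachdev and B\"uchler \cite{Pow05} established the two Luttinger theorems of this phase, and identified $n_{\rm F}=2n_{\rm B}$ as a special point of the condensation transition in a narrow-resonance theory. The treatment of the vertex equation is Landau's \cite{LP}. For two species related by SU(2) symmetry, our line reduces to the Silin spin wave \cite{Sil58,Pla67}, whose zero-temperature damping at finite momentum is known \cite{Jeo89,Gol97}. Binding at a Fermi edge is Mahan's mechanism \cite{Mah67}. It has been studied for unequal masses in semiconductors \cite{Zal91,War96,Pim17}, and excitonic states have been proposed for a single impurity in a Fermi gas \cite{Lan15}. The transverse response of mass-imbalanced fermions was treated at the Gaussian level in Ref.~\cite{Key11}.

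Section~\ref{formalism} states the assumptions and solves the vertex equation. Section~\ref{results} contains the results, first for arbitrary coupling and then for the molecular limit. Section~\ref{conclusions} concludes, and the appendix collects the longer calculations.

\section{Formalism}\label{formalism}

We use the model of Ref.~\cite{Fra13}, in three dimensions and with $\hbar=1$:
\begin{equation}
H=\sum_{s={\rm B,F}}\int\! d{\bf r}\,\psi_s^\dagger\Big(-\frac{\nabla^2}{2m_s}-\mu_s\Big)\psi_s
+v_0\int\! d{\bf r}\,\psi_{\rm B}^\dagger\psi_{\rm F}^\dagger\psi_{\rm F}\psi_{\rm B}.
\label{H}
\end{equation}
The constant $v_0$ is eliminated in favor of the scattering length $a>0$. We set $M=m_{\rm B}+m_{\rm F}$ and $k_{\rm F}=[3\pi^2(n_{\rm B}+n_{\rm F})]^{1/3}$, and take $0<n_{\rm B}<n_{\rm F}$. The quantity of interest is $A_{\rm B}({\bf k},\omega)=-\pi^{-1}\Im G_{\rm B}({\bf k},\omega+i0)$ at zero temperature.

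Let $d$ denote the fermionic pair field that decouples the interaction, and $f$ the fermionic atom. We assume that the normal phase is a Landau Fermi liquid, at a fixed coupling away from any instability. The exact propagators then have the form
\begin{equation}
G_j({\bf p},i\epsilon)=\frac{z_j}{i\epsilon-\xi^j_p}+\text{regular part},\qquad
\xi^j_p\simeq v_j(p-k_j),\qquad j=d,f .
\label{pole}
\end{equation}
The Luttinger theorems of Ref.~\cite{Pow05} state that $k_d^3=6\pi^2n_{\rm B}$ and $k_f^3=6\pi^2(n_{\rm F}-n_{\rm B})$. Near their common value $k_0$ at $n_{\rm F}=2n_{\rm B}$,
\begin{equation}
\kappa\equiv k_f-k_d\simeq k_0\,\frac{n_{\rm F}-2n_{\rm B}}{3n_{\rm B}} .
\end{equation}
For definiteness we take $\Delta v\equiv v_f-v_d>0$, as in the molecular limit.

The word ``exact'' has here its usual meaning in Fermi-liquid theory: leading order in the stated small parameter, and all orders in the skeleton expansion. We do not prove that the Fermi liquid is stable. As in Ref.~\cite{Fra13}, phase separation, trimer formation and Cooper pairing are left out. A boson-boson repulsion can be added without changing the derivation.

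\subsection{Vertex equation for nearly coincident Fermi surfaces}

We let $\zeta=\max(|\kappa|,k,|\omega|/v_d)/k_0$ tend to zero, at fixed ratios between $\kappa$, $k$ and $\omega$. The only pair of gapless lines with the quantum numbers of a boson consists of a molecule and an atomic hole. Its propagator is
\begin{equation}
{\cal P}=-G_d({\bf p}+{\bf k},i\epsilon+i\nu)\,G_f({\bf p},i\epsilon).
\end{equation}
Sorting all diagrams by the number of such cuts gives the identity
\begin{equation}
-G_{\rm B}({\bf k},i\nu)=\chi_{\rm irr}+\bar\Lambda\,{\cal P}\,(1-K{\cal P})^{-1}\Lambda .
\label{BS}
\end{equation}
Products include the integration $\int d{\bf p}\,d\epsilon/(2\pi)^4$. The blocks $\chi_{\rm irr}$, $\Lambda$, $\bar\Lambda$ and $K$ contain no cut ${\cal P}$. The kernel $K$ includes the conversion of the pair into one bare boson, which is regular since $\mu_{\rm B}<0$.

As in Landau's derivation \cite{LP}, these blocks can be evaluated at $\zeta=0$. Indeed, the other two-fermion singularities of $K$ require ${\bf p}'\simeq\pm{\bf p}$, and occupy a vanishing solid angle. Cuts through two long-wavelength fluctuations have a phase space $\zeta^4$ and two fermion triangles, each $O(1/\zeta)$, so they also vanish in the limit.

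The pair propagator, in contrast, depends on how the limit is taken. Let ${\cal P}_0$ be its value at $\kappa=k=0$ and the same $\nu$, and let $R$ be the limit of ${\cal P}_0$ as $\nu\to0$. After rescaling $\epsilon$ and $p-k_0$ by $\zeta$, the difference between the pole parts of ${\cal P}$ and ${\cal P}_0$ decays as the inverse cube of these two variables. It is therefore absolutely integrable, and tends to a delta function in the original variables.

The weight of this delta function is found by integrating first over $\epsilon$. The pole part of ${\cal P}_0$ gives zero, and that of ${\cal P}$ gives
\[
z_dz_f\,\frac{\Theta(-\xi^f_p)-\Theta(-\xi^d_{|{\bf p}+{\bf k}|})}{\xi^d_{|{\bf p}+{\bf k}|}-\xi^f_p-i\nu}.
\]
Put ${\bf n}={\bf p}/p$, $x=\kappa+{\bf k}\cdot{\bf n}$ and $y=k_f-p$, so that $\xi^f=-v_fy$ and $\xi^d=v_d(x-y)$. Then ${\cal P}\to R+S$, with
\begin{align}
S&=2\pi z_dz_f\,L(x,i\nu)\,\delta(\epsilon)\,\delta(p-k_0),\\
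L(x,z)&=\int_0^x\frac{dy}{v_dx+\Delta v\,y-z}=\frac{1}{\Delta v}\ln\frac{v_fx-z}{v_dx-z}.
\label{L}
\end{align}

We now sum the regular part by defining $K^\omega=(1-KR)^{-1}K$, $\Lambda^\omega=(1-KR)^{-1}\Lambda$, $\bar\Lambda^\omega=\bar\Lambda(1-RK)^{-1}$ and $\chi_\infty=\chi_{\rm irr}+\bar\Lambda R\Lambda^\omega$. Since $1-K{\cal P}=(1-KR)(1-K^\omega S)$, Eq.~(\ref{BS}) becomes
\begin{equation}
-G_{\rm B}=\chi_\infty+\bar\Lambda^\omega S(1-K^\omega S)^{-1}\Lambda^\omega .
\label{BS2}
\end{equation}
Only values on the Fermi surface enter this expression. By rotational and time-reversal invariance, $\Lambda^\omega$ is a constant there, $\bar\Lambda^\omega$ is its conjugate, and $K^\omega$ is a real function of ${\bf n}\cdot{\bf n}'$. We introduce
\begin{equation}
C=\frac{k_0^2z_dz_f}{2\pi^2}|\Lambda^\omega|^2,\qquad
\frac{k_0^2z_dz_f}{2\pi^2}K^\omega=\sum_l(2l+1)\,u_l\,P_l({\bf n}\cdot{\bf n}') .
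\end{equation}
The Landau parameters $u_l$ have the dimension of a velocity. Let $\hat u$ be the operator that multiplies the $l$th spherical harmonic by $u_l$. After the continuation $i\nu\to z$ we obtain
\begin{equation}
G_{\rm B}({\bf k},z)=-\chi_\infty-C\int\!\frac{d{\bf n}}{4\pi}\,L(\kappa+{\bf k}\cdot{\bf n},z)\,\phi({\bf n}),
\qquad \phi=1+\hat u\,(L\phi),
\label{main}
\end{equation}
up to terms that vanish with $\zeta$. No expansion in the coupling has been made.

\section{Results}\label{results}

\subsection{Origin of the undamped T-matrix peak}

We first show that the T-matrix approximation must produce an undamped peak. At $k=0$, the self-energy of Ref.~\cite{Fra13} reads
\begin{equation}
\Sigma_{\rm B}(\omega)=-\int\!\frac{d{\bf P}}{(2\pi)^3}\,w(P)\,
\frac{\Theta(k_{\mu_{\rm F}}-P)-\Theta(k_{\rm CF}-P)}{E_P-\omega}+\Sigma_{\rm up}(\omega).
\label{sigT}
\end{equation}
Here $E_P=\omega_{\rm CF}(P)-P^2/2m_{\rm F}+\mu_{\rm F}$ and $k_{\mu_{\rm F}}=\sqrt{2m_{\rm F}\mu_{\rm F}}$. The molecular pole has weight $w(P)>0$ and dispersion $\omega_{\rm CF}(P)$, which changes sign at $k_{\rm CF}$. The term $\Sigma_{\rm up}$ has spectral weight only above the dissociation threshold $-\mu_{\rm B}$, which exceeds $\omega_{\rm CF}(k_{\mu_{\rm F}})$.

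Suppose that $k_{\mu_{\rm F}}\neq k_{\rm CF}$. On the closed shell between these momenta, $E_P$ is nonzero and has the sign of the numerator in Eq.~(\ref{sigT}). Let $\omega_e$ be its value closest to zero. As $\omega$ goes from $0$ to $\omega_e$, the integral diverges at least logarithmically, so $D(\omega)\equiv\omega+\mu_{\rm B}-\Sigma_{\rm B}(\omega)\to+\infty$. In the normal phase $D(0)<0$. Hence $G_{\rm B}=1/D$ has a pole between $0$ and $\omega_e$.

To see that this pole is unique, write $\Sigma_{\rm B}=\int d\omega'\rho(\omega')/(\omega-\omega')$, where $\rho(\omega')/\omega'\geq0$. The function
\[
\frac{D(\omega)}{\omega}=\frac{D(0)}{\omega}+1+\int\! d\omega'\,\frac{\rho(\omega')}{\omega'(\omega'-\omega)}
\]
is strictly increasing on that interval, and so has only one zero there.

The peak is thus a bound state of a molecule and a hole, split off from the sharp edge of the mixed continuum. We call it an exciton. At the critical coupling $D(0)=0$, so it is the mode that condenses. The existence argument relies on undamped molecules, however, and does not tell us whether the exciton survives in the full theory.

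\subsection{Spectral function at arbitrary coupling}

At $k=0$, Eq.~(\ref{main}) gives
\begin{equation}
G_{\rm B}(0,z)=-\chi_\infty-\frac{C\,L(\kappa,z)}{1-u_0L(\kappa,z)} .
\label{G0}
\end{equation}
We exclude the accidental cases $C=0$ and $u_0=0$, and define $s=\Delta v/u_0$. The continuum lies between $\omega_1=v_d\kappa$ and $\omega_2=v_f\kappa$. In this interval $\Im L=\pi\,{\rm sgn}(\kappa)/\Delta v$, and therefore
\begin{equation}
A_{\rm B}(0,\omega)={\rm sgn}(\kappa)\,\frac{C}{\Delta v}\,
\frac{s^2}{\Big[s-\ln\dfrac{\omega_2-\omega}{\omega-\omega_1}\Big]^2+\pi^2}.
\label{cont}
\end{equation}
The spectral function vanishes at both edges as the inverse square of a logarithm.

Outside the continuum, the pole condition is $(\omega_2-\omega)/(\omega_1-\omega)=e^s$. It has exactly one solution,
\begin{equation}
\omega_0=c\,\kappa,\qquad c=v_d-\frac{\Delta v}{e^s-1}.
\label{freq}
\end{equation}
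For $u_0>0$ the line lies on the low-energy side of the continuum, and for $u_0<0$ on the high-energy side. Its residue is $Z=C/(u_0^2\,\partial_\omega L)$, where
\begin{equation}
\partial_\omega L\big|_{\omega_0}=\big[\kappa(v_d-c)(v_f-c)\big]^{-1}.
\label{Lw}
\end{equation}
Since $L\simeq-\kappa/z$ at large $z$, the line and the continuum together have weight $C\kappa$. The fraction in the line is
\begin{equation}
\frac{Z}{C\kappa}=\left[\frac{s/2}{\sinh(s/2)}\right]^2,\qquad
s=\ln\frac{\omega_2-\omega_0}{\omega_1-\omega_0}.
\label{weight}
\end{equation}
The three frequencies $\omega_0$, $\omega_1$ and $\omega_2$ thus determine the whole normalized spectrum, independently of the coupling and of the masses.

The Lehmann representation requires $Z\omega_0\geq0$, so $c>0$ inside the phase. For $u_0>0$ this means $s>\ln(v_f/v_d)$. At equality $G_{\rm B}(0,0)$ diverges, which is the instability toward condensation. It follows that $\omega_0$ has the sign of $\kappa$. For $n_{\rm F}<2n_{\rm B}$ the exciton consists of an atom and a molecular hole, and is created by removing a boson.

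If $u_0$ differs from the other $u_l$, the pole continues to $k\ll|\kappa|$. The appendix gives
\begin{equation}
\omega_0(k)=c\kappa-\frac{c\,k^2}{3\kappa}\left[1+\frac{c}{(v_d-c)(v_f-c)}
\Big(\frac{v_d+v_f}{2}-c+\frac{u_0u_1}{u_0-u_1}\Big)\right]+O(k^4/\kappa^3).
\label{disp}
\end{equation}
For $v_d=v_f$ this is the known spin-wave dispersion \cite{Pla67}. The curvature vanishes with $c$ near the condensation instability, consistent with the flat branch reported in Ref.~\cite{Fra13}.

\subsection{Width of the exciton}

We take $k=0$ and $\kappa>0$. The case $\kappa<0$ follows by interchanging particles and holes. Outside the continuum, the leading contribution to the Lehmann sum comes from states with two quasi-particles and two quasi-holes. All four lie within $O(\kappa)$ of the Fermi surface, where the exact collision amplitudes can be collected in
\begin{equation}
V=\sum\Big[T_{12,34}\,d_1^\dagger f_2^\dagger f_4d_3
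+\tfrac14T^{ff}_{12,34}\,f_1^\dagger f_2^\dagger f_4f_3
+\tfrac14T^{dd}_{12,34}\,d_1^\dagger d_2^\dagger d_4d_3\Big].
\end{equation}
The sum is restricted to ${\bf p}_1+{\bf p}_2={\bf p}_3+{\bf p}_4$, the volume is set to one, and $T^{ff}$ and $T^{dd}$ are antisymmetric. By Eq.~(\ref{BS2}), the boson couples to the quasi-particles through $\lambda(\omega)\sum_{\bf p}d^\dagger_{\bf p}f_{\bf p}$, with
\begin{equation}
|\lambda(\omega)|^2=\frac{2\pi^2}{k_0^2}\,\frac{C}{|1-u_0L|^2}.
\end{equation}

The dominant diagrams are those in which this vertex sits on an external leg of a collision amplitude, because they contain one propagator of order $1/\kappa$. Insertions inside the amplitude are comparable only when a transferred or total momentum is $O(\kappa)$, which is a fraction $O(\kappa/k_0)$ of the phase space. Additional pairs either cost more powers of $\kappa$, or describe later decays of the products and leave the total rate unchanged.

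Adding the two time orderings, the amplitude to reach a state $|n\rangle$ of energy $\omega$ is $-\lambda\langle n|[V,X^\dagger]|0\rangle$, where
\begin{equation}
X^\dagger=\sum_{\bf p}\varphi_p\,d^\dagger_{\bf p}f_{\bf p},\qquad
\varphi_p=\frac{1}{\xi^d_p-\xi^f_p-\omega}.
\end{equation}
From $[d_{\bf p},X^\dagger]=\varphi_pf_{\bf p}$ and $[f^\dagger_{\bf p},X^\dagger]=-\varphi_pd^\dagger_{\bf p}$ we find
\begin{align}
[V,X^\dagger]&=\tfrac12\sum\big[{\cal M}_f\,d_1^\dagger f_2^\dagger f_4f_3+{\cal M}_d\,d_1^\dagger d_2^\dagger f_4d_3\big],\nonumber\\
{\cal M}_f&=\varphi_3T_{12,34}-\varphi_4T_{12,43}-\varphi_1T^{ff}_{12,34},\nonumber\\
{\cal M}_d&=\varphi_1T_{21,34}-\varphi_2T_{12,34}+\varphi_4T^{dd}_{12,34}.
\end{align}
With the phase space calculated in the appendix, the weight outside the continuum is
\begin{equation}
A_{\rm B}(0,\omega)=\frac{k_0^5|\lambda|^2}{32\pi^6}\int_0^\infty\!d^4\epsilon\;
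\delta\Big(\omega-\sum_i\epsilon_i\Big)
\left[\frac{\langle|{\cal M}_f|^2\rangle}{v_dv_f^3}+\frac{\langle|{\cal M}_d|^2\rangle}{v_d^3v_f}\right].
\label{tail}
\end{equation}
The $\epsilon_i$ are the four excitation energies, and the brackets average over momentum-conserving directions on the Fermi sphere.

Near $\omega_0$, Eq.~(\ref{tail}) is the wing $Z\gamma/[2\pi(\omega-\omega_0)^2]$ of a Lorentzian, from which we read off the full width $\gamma$. We set $\epsilon_i=\omega_0t_i$ and define
\begin{equation}
r=\frac{v_d}{v_f},\qquad \alpha=re^s-1,\qquad h(t)=\frac{1}{1+\alpha t}.
\end{equation}
For an atomic hole $\xi^d_p-\xi^f_p=v_d\kappa+\Delta v\,\epsilon/v_f$, and for a molecule $\xi^d_p-\xi^f_p=v_f\kappa-\Delta v\,\epsilon/v_d$. Hence $\kappa(v_d-c)\varphi$ equals $h(t)$ and $rh(1-t)$, respectively. Using Eq.~(\ref{Lw}), we obtain
\begin{equation}
\gamma=\kappa^2\,\frac{k_0^3c^3e^s}{8\pi^3}\int_0^1\!d^4t\;\delta\Big(1-\sum_it_i\Big)
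\left[\frac{\langle|{\cal N}_f|^2\rangle}{v_dv_f^3}+\frac{\langle|{\cal N}_d|^2\rangle}{v_d^3v_f}\right],
\label{width}
\end{equation}
where
\begin{align}
{\cal N}_f&=h(t_3)T_{12,34}-h(t_4)T_{12,43}-rh(1-t_1)T^{ff}_{12,34},\nonumber\\
{\cal N}_d&=rh(1-t_1)T_{21,34}-rh(1-t_2)T_{12,34}+h(t_4)T^{dd}_{12,34}.
\end{align}

The integral is independent of $\kappa$, and is finite because $\alpha>-1$. Thus $\gamma/|\omega_0|\propto|\kappa|$, and the exciton is a sharp excitation of the full theory for small $\kappa$.

Its lifetime is nevertheless finite. For $\Delta v\neq0$ we have $\alpha=c(e^s-1)/v_f\neq0$. The functions $h(t_3)$, $h(t_4)$ and $h(1-t_1)$ are then linearly independent, so $\gamma>0$ whenever atoms and molecules scatter.

As a check, consider an SU(2)-symmetric liquid. There $r=h=1$, $T_{21,34}=T_{12,43}$, and $T^{ff}=T^{dd}=T_{12,34}-T_{12,43}$. Equation~(\ref{width}) then gives $\gamma=0$, as Larmor's theorem requires.

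\subsection{The molecular limit}

For $k_{\rm F}a\ll1$, the low-energy degrees of freedom are molecules of mass $M$ and atoms of mass $m_{\rm F}$. Matching to few-body amplitudes in vacuum fixes their contact interaction and the boson operator:
\begin{equation}
U=\frac{2\pi a_{\rm ad}(M+m_{\rm F})}{Mm_{\rm F}},\qquad
\psi_{\rm B}\to\sqrt{8\pi a^3}\,f^\dagger d .
\label{match}
\end{equation}
Here $\sqrt{8\pi a^3}$ is the molecular wave function at zero relative momentum. The exact atom-molecule scattering length $a_{\rm ad}$ is known as a function of the mass ratio, and equals $1.18a$ for equal masses \cite{Sko57,Pet03}. We take $m_{\rm F}/m_{\rm B}<8.17$, so that two fermions and a boson do not bind \cite{Kar07}, and we assume that molecule-molecule scattering is not resonant.

Every operator omitted from Eq.~(\ref{match}) carries at least two more powers of momentum. This applies to effective-range and $p$-wave terms. It also applies to terms with additional fields, which vanish without gradients by the Pauli principle. By the power counting for dilute Fermi gases \cite{Ham00}, the omitted operators give relative corrections $O[(k_{\rm F}a)^2]$.

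To first order in $U$, the self-energies are constants and are absorbed into $k_d$ and $k_f$. For any density imbalance, and for $k$ and $\omega$ on the Fermi scales away from the continuum edges, we therefore have
\begin{align}
G_{\rm B}({\bf k},z)&=\text{real background}-8\pi a^3\,\frac{\chi_0}{1-U\chi_0}\,\big\{1+O[(k_{\rm F}a)^2]\big\},
\label{mol}\\
\chi_0&=\int\!\frac{d{\bf p}}{(2\pi)^3}\,
\frac{\Theta(k_f-p)-\Theta(k_d-|{\bf p}+{\bf k}|)}
{(|{\bf p}+{\bf k}|^2-k_d^2)/2M-(p^2-k_f^2)/2m_{\rm F}-z}.\nonumber
\end{align}
The T-matrix approximation already misses the first-order term, because it replaces $a_{\rm ad}$ by the Born value, which is $8a/3$ for equal masses \cite{Gui14}.

Comparison with Eq.~(\ref{G0}) gives, to leading order, $v_d=k_0/M$, $v_f=k_0/m_{\rm F}$, $C=4a^3k_0^2/\pi$ and $u_0=Uk_0^2/2\pi^2>0$. The parameter $s$ is then large, and the binding energy $E_b=|\omega_1-\omega_0|$ is exponentially small. As for the BCS gap \cite{Gor61}, its prefactor requires $u_0$ to second order.

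There are two second-order diagrams for $K^\omega$. The molecule-hole ladder is proportional to $\int R=\chi_0(k=\kappa=0)=0$. The particle-particle ladder is evaluated in the appendix. Corrections to $z_j$ and $v_j$ are of relative order $(k_0a)^2$, and change $s$ only by $O(k_0a)$. With $\eta=(M-m_{\rm F})/(M+m_{\rm F})$, the result is
\begin{align}
s&=\frac{\pi\eta}{k_0a_{\rm ad}}-\frac{4\eta\,B(\eta)}{3(1-\eta^2)}+O(k_0a),\label{s}\\
B(\eta)&=1-\ln2-\eta^2+\frac{1+\eta^3}{2}\ln(1+\eta)+\frac{1-\eta^3}{2}\ln(1-\eta).\label{B}
\end{align}
The binding energy and the weight are therefore, prefactors included,
\begin{equation}
E_b\simeq\frac{m_{\rm B}k_0|\kappa|}{Mm_{\rm F}}\,e^{-s},\qquad
Z\simeq8\pi a^3(n_{\rm F}-2n_{\rm B})\,s^2e^{-s}.
\label{Eb}
\end{equation}
For equal masses $\eta=1/3$ and $s\simeq\pi/(3k_0a_{\rm ad})-0.075$. The leading exponent is about $2.26$ times its Born value.

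In Eq.~(\ref{width}) we now have $T\simeq U$, while $T^{ff}$ and $T^{dd}$ are $O(U^2)$ and $\alpha\to\infty$. The integrals of $h(t_3)^2$ and $h(t_4)^2$ each behave as $1/(2\alpha)$. The other products of $h$ functions give $O(\ln^2\alpha/\alpha^2)$. Hence
\begin{equation}
\gamma\simeq\frac{U^2Mm_{\rm F}^2\,\omega_1^2}{8\pi^3}
=\frac{(M+m_{\rm F})^2}{2\pi M^3}\,(k_0a_{\rm ad})^2\kappa^2 .
\label{gmol}
\end{equation}
This equals the decay rate of a single molecule of energy $\omega_1$ \cite{Lan13}. The agreement is a second check of Eq.~(\ref{width}), since the wave function of a weakly bound exciton is concentrated at $p=k_f$, where the hole cannot decay.

\subsection{Changing the density imbalance}

The binding energy grows as $|\kappa|$ and the width as $\kappa^2$. Their ratio is
\begin{equation}
\frac{\gamma}{E_b}=\frac{1-\eta}{\pi\eta(1+\eta)^2}\,(k_0a_{\rm ad})^2\,e^{s}\,\frac{|\kappa|}{k_0}.
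\label{ratio}
\end{equation}
To follow the disappearance of the line, we let $k_0a\to0$ at fixed $\gamma/E_b$ and fixed $(\omega-\omega_1)/E_b$, with $\kappa>0$.

In this limit $\kappa/k_0$ is exponentially small. The corrections to the kernel neglected in Sec.~\ref{formalism} are powers of $\kappa/k_0$, up to logarithms, and shift $s$ by a vanishing amount. Self-energy insertions on the pair lines must instead be summed, because they are divided by an energy denominator of order $E_b$.

The real part of these insertions turns $\omega_1$ into the exact energy of a molecule at $p=k_f$. Their imaginary part gives that molecule the width (\ref{gmol}). The hole has an energy of order $E_b$, and its width is smaller by a factor of order $e^{-2s}$. The variation of the widths across the shell changes $\Delta v$ in Eq.~(\ref{L}) by a relative amount $O(e^{-s})$, which is also negligible. Therefore
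\[
\Delta v\,L=\ln\frac{\Delta v\,\kappa}{\omega_1-\omega-i\gamma/2},
\]
and Eq.~(\ref{G0}) yields the line shape
\begin{equation}
A_{\rm B}(0,\omega)=\frac{Z}{\pi E_b}\,
\Im\left[\ln\frac{\omega_1-\omega-i\gamma/2}{E_b}\right]^{-1}.
\label{shape}
\end{equation}
The spectrum for $\kappa<0$ is obtained by reversing the signs of $\omega$ and $A_{\rm B}$.

The extrema of this function can be found analytically. Write the argument of the logarithm as $\varrho e^{-i\theta}$, and let $-\vartheta$ be the phase of $\ln\varrho-i\theta$, with $0<\theta,\vartheta<\pi$. Then $\partial_\omega A_{\rm B}$ has the sign of $\sin(\theta+2\vartheta)$, and vanishes for $\theta+2\vartheta=\pi$ or $2\pi$. Since $\ln\varrho=\theta\cot\vartheta$ and $\varrho\sin\theta=\gamma/2E_b$, these two conditions become
\begin{equation}
\frac{\gamma}{2E_b}=\sin\theta\;e^{\theta\tan(\theta/2)}
\qquad\text{or}\qquad
\frac{\gamma}{2E_b}=\sin\theta\;e^{-\theta\cot(\theta/2)}.
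\end{equation}
The first right-hand side increases monotonically from $0$ to $\infty$, and always gives one solution. The second vanishes at both ends of the interval, and its logarithmic derivative is $[\theta-\tan(\theta/2)]/[2\sin^2(\theta/2)]$. It therefore has a single maximum, equal to $\sin\theta_*/e$, where $\tan(\theta_*/2)=\theta_*\simeq2.331$.

It follows that a minimum separates the exciton from the continuum if and only if
\begin{equation}
\frac{\gamma}{E_b}<\frac{2\sin\theta_*}{e}\simeq0.533 .
\label{window}
\end{equation}
Together with Eqs.~(\ref{s}) and (\ref{ratio}), this determines the window of densities for each mass ratio. For equal masses it reads, asymptotically,
\begin{equation}
\frac{|n_{\rm F}-2n_{\rm B}|}{n_{\rm B}}<\frac{4.8}{(k_0a_{\rm ad})^2}\,
\exp\Big(-\frac{\pi}{3k_0a_{\rm ad}}\Big).
\end{equation}

Finally, we keep $\kappa/k_{\rm F}>0$ fixed and let $k_{\rm F}a\to0$. The molecule at $p=k_f$ is now a finite distance from its Fermi surface, and its golden-rule width $\gamma$ is of order $(k_{\rm F}a)^2k_{\rm F}^2/m_{\rm F}$. This width cuts off the edge logarithm of $\chi_0$ in the same way as above, so that
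\[
|U\chi_0|=O\big(k_{\rm F}a\,|\ln k_{\rm F}a|\big)\to0
\]
even at the edge. The denominator in Eq.~(\ref{mol}) cannot vanish. To leading order the edge is a monotonic step,
\begin{equation}
A_{\rm B}(0,\omega)\simeq\frac{4a^3k_fMm_{\rm F}}{\pi m_{\rm B}}
\left[\frac12+\frac1\pi\arctan\frac{2(\omega-\omega_1)}{\gamma}\right],
\end{equation}
with no separate line. The same argument applies for $\kappa<0$. The persistence of the delta-like peak to arbitrarily strong attraction at fixed imbalance is thus an artifact of the T-matrix approximation.

\section{Concluding Remarks}\label{conclusions}

We have obtained the low-energy bosonic spectral function beyond the T-matrix approximation in two overlapping regimes: near $n_{\rm F}=2n_{\rm B}$ at any coupling within the normal Fermi liquid, and in the molecular limit at any imbalance. The mixed continuum of Ref.~\cite{Fra13} is present in both. The peak next to it is a molecule-hole exciton. It becomes arbitrarily sharp as the Fermi surfaces approach each other at fixed coupling, and it dissolves as the attraction grows at fixed mismatch.

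For $n_{\rm B}$ slightly above $n_{\rm F}/2$, the exciton belongs to the removal spectrum. It could then be sought by direct momentum-resolved radio-frequency spectroscopy, in a homogeneous sample at temperatures well below $E_b$. Equations~(\ref{cont}) and (\ref{weight}) would provide a test that needs no knowledge of the Landau parameters.

At intermediate coupling, the values of $v_j$, $u_l$, $C$ and the collision amplitudes remain to be calculated. We have also not treated the features at frequencies of the order of the molecular binding energy. These include the other undamped poles found in Ref.~\cite{Fra13}, near the dissociation and unpaired-boson branches.

\appendix
\section{}

\subsection{Dispersion of the exciton}

A pole of Eq.~(\ref{main}) corresponds to a solution of $\phi=\hat u(L\phi)$. We insert $\phi=1+\phi_1\cos\theta+O(k^2)$, where $\theta$ is the angle between ${\bf n}$ and ${\bf k}$, and expand $L(\kappa+k\cos\theta,\omega)$. The $l=1$ and $l=0$ projections are
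\begin{equation}
\phi_1=u_1(L\phi_1+k\,\partial_xL),\qquad
\frac1{u_0}=L+\frac{k^2}{6}\partial_x^2L+\frac{k}{3}\phi_1\partial_xL .
\end{equation}
Setting $L=1/u_0$ in the first equation gives $\phi_1=k\,\partial_xL\;u_0u_1/(u_0-u_1)$.

The function $L$ depends only on $\omega/x$. Denoting derivatives with respect to this ratio by primes, we have at the pole
\[
\partial_\omega L=\frac{L'}{\kappa},\qquad
\partial_xL=-\frac{cL'}{\kappa},\qquad
\partial_x^2L=\frac{2cL'+c^2L''}{\kappa^2},
\]
with $L'=[(v_d-c)(v_f-c)]^{-1}$ and $L''=(v_d+v_f-2c)L'^2$. Solving the $l=0$ equation for the frequency shift gives Eq.~(\ref{disp}).

\subsection{Four-particle phase space}

For unit vectors, $\int d{\bf n}_1d{\bf n}_2\,\delta({\bf n}_1+{\bf n}_2-{\bf P})=(2\pi/P)\,\Theta(2-P)$. Hence
\begin{equation}
\int\prod_{i=1}^4d{\bf n}_i\;\delta({\bf n}_1+{\bf n}_2-{\bf n}_3-{\bf n}_4)
=\int_0^2 4\pi P^2\Big(\frac{2\pi}{P}\Big)^2dP=32\pi^3 .
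\end{equation}
This also shows that $P$ is uniformly distributed on $(0,2)$. By symmetry, the same holds for the transferred momenta.

The sum over final momenta becomes
\[
\frac{32\pi^3k_0^5}{(2\pi)^9}\int\prod_i\frac{d\epsilon_i}{v_i}\,\langle\cdots\rangle .
\]
Including a factor $1/2$ for the two identical excitations in each channel, we obtain the prefactor of Eq.~(\ref{tail}).

\subsection{Second-order Landau parameter}

We use units with $k_0=1$, and write $m=m_{\rm F}$. The particle-particle ladder gives $K^\omega=U-U^2\Pi(P)$, where $P=|{\bf n}+{\bf n}'|$ and
\begin{equation}
\Pi(P)=\int\!\frac{d{\bf q}}{(2\pi)^3}\left[
\frac{1-\Theta(1-q)-\Theta(1-q')}{(q^2-1)/2m+(q'^2-1)/2M}-\frac{2Mm}{(M+m)q^2}\right],
\qquad q'=|{\bf P}-{\bf q}| .
\end{equation}
We split this into principal-value integrals. The part without step functions is the real part of the on-shell vacuum loop, which is zero.

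The $l=0$ average has the measure $P\,dP/2$ on $(0,2)$, and $d{\bf q}=2\pi qq'\,dq\,dq'/P$. Let $W(q,q')$ be the length of the interval $|q-q'|<P<\min(2,q+q')$. Then
\begin{equation}
\langle\Pi\rangle=-\frac{M\,J(M/m)+m\,J(m/M)}{4\pi^2},\qquad
J(\beta)=\int_0^1\!q\,dq\;{\rm P}\!\!\int\!dq'\,\frac{q'\,W(q,q')}{q'^2-b^2},
\end{equation}
where $b^2=1+\beta(1-q^2)$. The derivative $\partial_{q'}W$ equals $2$ on $(0,q)$, zero on $(q,2-q)$, and $-1$ on $(2-q,2+q)$. Integration by parts therefore gives
\begin{equation}
J(\beta)=\frac12\int_0^1\!q\,dq\int_{-q}^{q}\!dy\,\ln\left|\frac{(2+y)^2-b^2}{y^2-b^2}\right| .
\end{equation}
We substitute $y=1-2\sigma$ and $\beta(1-q^2)=(1-y^2)(2\tau-1)$. The argument of the logarithm becomes $|1-\sigma\tau|/\sigma\tau$, and
\begin{align}
J(\beta)&=\frac4\beta\Big[\Phi\Big(\frac{1+\beta}{2}\Big)-\Phi\Big(\frac12\Big)\Big],\\
\Phi(x)&=\int_0^x\!d\tau\int_0^1\!d\sigma\,\sigma(1-\sigma)\ln\frac{|1-\sigma\tau|}{\sigma\tau}
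=-\frac1{x^2}\int_0^x\!dt\,(x-t)\big[t\ln t+(1-t)\ln|1-t|\big]\nonumber\\
&=\frac5{12}-\frac1{6x}-\frac x6\ln x-\frac{(1-x)^3}{6x^2}\ln|1-x| .
\end{align}
For $\beta=M/m$ and $\beta=m/M$, the argument $(1+\beta)/2$ equals $1/(1-\eta)$ and $1/(1+\eta)$, respectively. The terms in $\ln\eta$ cancel in the sum. Restoring $k_0$, we find
\begin{equation}
\langle\Pi\rangle=-\frac{k_0(M+m)}{6\pi^2}\,B(\eta),
\end{equation}
with $B$ given by Eq.~(\ref{B}). Equation~(\ref{s}) follows from
\[
s=\frac{2\pi^2\Delta v}{k_0^2}\Big(\frac1U+\langle\Pi\rangle\Big)+O(k_0a).
\]

As a check, for two species of equal mass ($\eta=0$) and Fermi velocity $v$, this calculation gives
\[
-\frac{u_0}{v}=-\frac2\pi k_0a_{\rm ad}-\frac{8}{3\pi^2}(1-\ln2)(k_0a_{\rm ad})^2 ,
\]
which is the known Landau parameter $F_0^a$ of the dilute Fermi gas \cite{LP}.

\begin{thebibliography}{99}
\bibitem{Pow05} S. Powell, S. Sachdev, and H. P. B\"uchler, Phys. Rev. B {\bf 72}, 024534 (2005).
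\bibitem{Fra10} E. Fratini and P. Pieri, Phys. Rev. A {\bf 81}, 051605(R) (2010).
\bibitem{Ber13} G. Bertaina, E. Fratini, S. Giorgini, and P. Pieri, Phys. Rev. Lett. {\bf 110}, 115303 (2013).
\bibitem{Dud23} M. Duda {\it et al.}, Nat. Phys. {\bf 19}, 720 (2023).
\bibitem{Fra13} E. Fratini and P. Pieri, Phys. Rev. A {\bf 88}, 013627 (2013); arXiv:1305.6478.
\bibitem{Gui14} A. Guidini, G. Bertaina, E. Fratini, and P. Pieri, Phys. Rev. A {\bf 89}, 023634 (2014).
\bibitem{Pis24} L. Pisani, P. Bovini, F. Pavan, and P. Pieri, arXiv:2405.05029.
\bibitem{Kos26} C. L. Kosman Chiarappa, P. Bovini, and P. Pieri, arXiv:2606.14338.
\bibitem{Fos26} S. Foster, O. Bleu, J. Levinsen, and M. M. Parish, arXiv:2601.12777.
\bibitem{LP} L. D. Landau, Sov. Phys. JETP {\bf 8}, 70 (1959); E. M. Lifshitz and L. P. Pitaevskii, {\it Statistical Physics, Part 2} (Pergamon, Oxford, 1980), Secs. 6 and 15--19.
\bibitem{Sil58} V. P. Silin, Sov. Phys. JETP {\bf 6}, 945 (1958).
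\bibitem{Pla67} P. M. Platzman and P. A. Wolff, Phys. Rev. Lett. {\bf 18}, 280 (1967).
\bibitem{Jeo89} J. W. Jeon and W. J. Mullin, Phys. Rev. Lett. {\bf 62}, 2691 (1989).
\bibitem{Gol97} D. I. Golosov and A. E. Ruckenstein, arXiv:cond-mat/9707020.
\bibitem{Mah67} G. D. Mahan, Phys. Rev. {\bf 153}, 882 (1967).
\bibitem{Zal91} M. Za{\l}u\.zny, Phys. Rev. B {\bf 43}, 4511 (1991).
\bibitem{War96} R. J. Warburton {\it et al.}, Superlattices Microstruct. {\bf 19}, 365 (1996).
\bibitem{Pim17} D. Pimenov, J. von Delft, L. Glazman, and M. Goldstein, arXiv:1707.08613.
\bibitem{Lan15} Z. Lan and C. Lobo, arXiv:1502.06044.
\bibitem{Key11} C. W. von Keyserlingk and G. J. Conduit, arXiv:1104.1439.
\bibitem{Sko57} G. V. Skorniakov and K. A. Ter-Martirosian, Sov. Phys. JETP {\bf 4}, 648 (1957).
\bibitem{Pet03} D. S. Petrov, Phys. Rev. A {\bf 67}, 010703(R) (2003).
\bibitem{Kar07} O. I. Kartavtsev and A. V. Malykh, J. Phys. B {\bf 40}, 1429 (2007).
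\bibitem{Ham00} H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A {\bf 678}, 277 (2000).
\bibitem{Gor61} L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP {\bf 13}, 1018 (1961).
\bibitem{Lan13} Z. Lan, G. M. Bruun, and C. Lobo, arXiv:1302.0211.
\end{thebibliography}

\end{document}
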